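\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\PGSp}{\operatorname{PGSp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\simi}{\operatorname{sim}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cL}{\mathcal L}

\title[A short proof of the LLC for $\Sp(4)$]
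{A short proof of the local Langlands conjecture for $\Sp(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Takeda deduced the local Langlands correspondence for $\Sp_4$ over a
$p$-adic field from the one for $\GSp_4$. We give a simpler proof of their
theorem. One identity for intertwining numbers both separates the $L$-packets
and counts their members. The characterization by local factors and Plancherel
measures follows from the converse theorem for $\GL_n$ and two elementary
lemmas on the Weil-Deligne group, with no classification of parameters.
\end{abstract}

\maketitle

\section{\bf Introduction}

Throughout, $F$ is a finite extension of $\mathbb Q_p$, with Weil group $W_F$
and Weil-Deligne group $WD_F=W_F\times\SL_2(\C)$, and $\psi$ is a non-trivial
additive character of $F$. For a split group $G$, write $\Pi(G)$ for the set of
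classes of irreducible admissible representations of $G(F)$, and $\Phi(G)$ for
the set of conjugacy classes of admissible homomorphisms $WD_F\to\hat G$. The
local Langlands conjecture asks for a natural map $\Pi(G)\to\Phi(G)$ with
finite non-empty fibers, the $L$-packets. For $\GL_r$ this is the bijection
$\sigma\mapsto\phi_\sigma$ of Harris-Taylor \cite{HT} and Henniart \cite{He1}.

Gan and Takeda constructed such a map $L$ for $\GSp_4$ in \cite{GT1}. In
\cite{GT2} they passed from there to $\Sp_4$, by means of the projection
\[ \std:\GSp_4(\C)\longrightarrow\PGSp_4(\C)\cong\SO_5(\C). \]
Our purpose is to simplify the proof of their result, which reads as follows.

\vskip 10pt
\noindent{\bf\underline{Main Theorem}} (Gan-Takeda \cite{GT2})
\vskip 5pt

\noindent One can attach to every $\varpi\in\Pi(\Sp_4)$ a parameter
$\varphi_\varpi=\cL(\varpi)\in\Phi(\Sp_4)$, so that $\cL$ is onto and its fiber
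$\cL_\varphi$ over $\varphi$ has as many elements as the finite abelian group
\[ A_\varphi=\pi_0\big(Z_{\SO_5(\C)}(Im(\varphi))\big) \]
has characters, and so that the following hold.

\begin{enumerate}[(i)]
\item Let $\varpi\in\Pi(\Sp_4)$ and $\sigma\in\Pi(\GL_r)$. If $r>1$, let
$\varpi$ be generic or non-supercuspidal. Then
\[ \begin{cases}
\gamma(s,\varpi\times\sigma,\psi)=\gamma(s,\varphi_\varpi\otimes\phi_\sigma,\psi),\\
L(s,\varpi\times\sigma)=L(s,\varphi_\varpi\otimes\phi_\sigma),\\
\epsilon(s,\varpi\times\sigma,\psi)=\epsilon(s,\varphi_\varpi\otimes\phi_\sigma,\psi).
\end{cases} \]
On the right are Artin factors. On the left are Shahidi's factors \cite{Sh} for
$\std\otimes\std$, extended beyond generic representations through the
Langlands classification, or, for $r=1$ and any $\varpi$, the doubling factors
of \cite{LR}.

\item Let $\varpi$ be non-generic supercuspidal and $\sigma\in\Pi(\GL_r)$
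supercuspidal. The Plancherel measure $\mu(s,\varpi\boxtimes\sigma)$ for the
induction of $\varpi\boxtimes\sigma|\det|^s$ to $\Sp_{2r+4}(F)$ is
\[ \gamma(s,\varphi_\varpi^\vee\otimes\phi_\sigma,\psi)\,
\gamma(-s,\varphi_\varpi\otimes\phi_\sigma^\vee,\overline\psi)\,
\gamma(2s,\wedge^2\phi_\sigma,\psi)\,
\gamma(-2s,\wedge^2\phi_\sigma^\vee,\overline\psi). \]

\item $\varpi$ is in the discrete series exactly when no proper parabolic
subgroup of $\SO_5(\C)$ contains the image of $\varphi_\varpi$.

\item $\cL_\varphi$ has a generic member exactly when $L(s,Ad\circ\varphi)$ has
no pole at $s=1$, where $Ad$ is the adjoint action on $\mathfrak{so}_5$. It has
a tempered generic member exactly when $\varphi(W_F)$ is bounded.

\item $\cL(\varpi)=\std\circ L(\pi)$ whenever $\varpi$ occurs in the
restriction of $\pi\in\Pi(\GSp_4)$, and no other map has this property.

\item No other map $\Pi(\Sp_4)\to\Phi(\Sp_4)$ satisfies (i) for $r\le3$, (ii)
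for $r\le4$, and (iii).
\end{enumerate}
\vskip 5pt

Property (v) dictates the definition of $\cL$, and our starting point is that
of \cite{GT2}: the results of \cite{GT1} on $\GSp_4$, and the multiplicity one
theorem of Adler and Prasad \cite{AP}. Properties (i)--(iv) are inherited from
$\GSp_4$ just as they are there. What has to be proved is the size of the
fibers and the characterization (vi), and these are the two places where the
argument changes.

For the fibers, \cite{GT2} adapts the method of Gelbart and Knapp \cite{GK}. It
shows that two representations above $\varpi$ are twists of each other,
identifies the group of self-twists of a representation with that of its
parameter, and places this group in an exact sequence of component groups. We
replace these steps by the single identity of Proposition \ref{P:key}, which is
obtained by summing the count for $\GSp_4$ over all twists. Its two sides are
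decomposed by familiar Clifford theory (cf. \cite{GK}, \cite[\S2]{Ta}).
Parameters are lifted directly from the fact that the Brauer group of $F$ has
one element of order $2$, without the lifting theorem for projective
representations. The idea here is Tate's \cite[\S6]{Se}.

For (vi), \cite{GT2} refers the generic and non-supercuspidal representations
to an analogous proof in \cite{GT1}. For the others it lists three shapes of
parameter and computes with each. We use no list. The order of vanishing of a
$\gamma$-factor is a first difference of the multiplicities in the semisimple
parameter, and the corresponding part of a Plancherel measure gives a second
difference (Lemma \ref{L:ss}). The action of $\SL_2(\C)$ is then recovered from
$L$-factors, because at most one summand can fill more than half of a
representation (Lemma \ref{L:mono}). Reading multiplicities from poles is a
known device: see \cite{He2}, \cite[\S2.4]{JNS} and, for Plancherel measures,
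\cite[Lemma 12.3]{GS}, \cite[Lemma A.6]{GI} and \cite[\S7]{DHKM}. The last of
these already proves that Plancherel measures determine semisimple parameters.

The packets for $\Sp_4$ can also be obtained from Arthur's classification
\cite{A}, whose compatibility with $\GSp_4$ is proved by Gee and Ta\"ibi
\cite{GeT}. That route depends on the stable twisted trace formula, and we do
not use it.

\vskip 10pt
\section{\bf Passage from $\GSp_4$ to $\Sp_4$}\label{S:packets}

Put $G=\GSp_4(F)$ and $H=\Sp_4(F)$, and let $Z$ be the center of $G$.
Characters are continuous but need not be unitary. Those of $F^\times$ are
viewed as characters of $W_F$ by class field theory, and of $G$ through the
similitude $G/H\cong F^\times$. We quote two results.

\begin{enumerate}
\item[(Q1)] \cite[Main Theorem (ii), (iv)]{GT1} The fiber $L_\phi$ of
$L:\Pi(\GSp_4)\to\Phi(\GSp_4)$ has as many elements as the centralizer of
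$Im(\phi)$ has connected components. This number is $1$ or $2$, and if it is
$2$, exactly one member is generic. Moreover
$L(\pi\otimes\chi)=L(\pi)\otimes\chi$.

\item[(Q2)] \cite[Theorem 1.4]{AP} For $\pi\in\Pi(\GSp_4)$, the restriction
$\pi|_H$ is multiplicity free.
\end{enumerate}

The subgroup $ZH$ is open, normal and of finite index in $G$, and $H$ contains
all unipotent elements. This has the following standard consequences (cf.
\cite[\S2]{Ta}). Each $\pi|_H$ is a finite direct sum of irreducible
representations, which are conjugate under $G$. Each $\varpi\in\Pi(\Sp_4)$
occurs in some $\pi|_H$, as one sees by extending it to $ZH$ and inducing. Such
a $\varpi$ is generic (for some generic character), supercuspidal, discrete
series or tempered if and only if a twist of $\pi$ is.

\begin{Thm}\label{T:packets}
There is a unique map $\cL$ satisfying {\upshape(v)}. For every
$\varphi\in\Phi(\Sp_4)$, the group $A_\varphi$ is abelian and
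$\#\cL_\varphi=\#A_\varphi$. In particular $\cL$ is onto.
\end{Thm}

The proof occupies the rest of this section.

\vskip 10pt
\noindent\underline{\textbf{Lifting of parameters}}

\begin{Lem}\label{L:lift}
Every $\varphi\in\Phi(\Sp_4)$ equals $\std\circ\phi$ for some
$\phi\in\Phi(\GSp_4)$, and $\phi$ is unique up to twisting by a character.
\end{Lem}

\begin{proof}
The group $H^2(W_F,\pm1)$, formed with locally constant cochains, has order
$2$. Indeed the inertia group $I_F$ has cohomological dimension $1$, so by
Hochschild-Serre both this group and
$H^2(\Gal(\overline F/F),\pm1)=\operatorname{Br}(F)[2]$ are the Frobenius
coinvariants of $H^1(I_F,\pm1)$.

Lift $\varphi|_{W_F}$ to a locally constant function $a:W_F\to\Sp_4(\C)$. Then
$\partial a(w,w')=a(w)a(w')a(ww')^{-1}$ is a cocycle with values in $\pm1$. If
$\omega$ is a character and $z:W_F\to\C^\times$ is a locally constant function
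with $z^2=\omega$, then $\partial z$ is another such cocycle. Its class is
trivial exactly when $\omega$ is the square of a character. This holds for
$\omega=1$ and fails when $\omega(-1)=-1$, so both classes occur. Choosing
$\omega$ and then the signs of $z$ suitably, we get $\partial z=\partial a$.
Then $za:W_F\to\GSp_4(\C)$ is a homomorphism.

As $\SL_2(\C)$ is simply connected, $\varphi|_{\SL_2(\C)}$ lifts uniquely to a
homomorphism $b$ into $\Sp_4(\C)$. Uniqueness forces $a(w)\,b\,a(w)^{-1}=b$, so
$\phi(w,x)=z(w)a(w)b(x)$ is a lift of $\varphi$. It is admissible because
$\varphi$ is. Two lifts differ by a character, since $\ker(\std)=\C^\times$ is
central.
\end{proof}

\vskip 5pt
\noindent\underline{\textbf{The intertwining number}}
\vskip 5pt

Put $\Sigma_\phi=\bigoplus_{\pi\in L_\phi}\pi$. For two homomorphisms $f,f'$ of
$WD_F$ into the same complex group, let $T(f,f')$ be the variety of elements
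$g$ of that group with $gfg^{-1}=f'$.

\begin{Prop}\label{P:key}
Let $\phi,\phi'$ be parameters for $\GSp_4$, with images $\varphi,\varphi'$
under $\std$. Then
\[ \dim\Hom_H(\Sigma_\phi,\Sigma_{\phi'})=\#\pi_0\,T(\varphi,\varphi'). \]
\end{Prop}

\begin{proof}
For $\pi,\pi'\in\Pi(\GSp_4)$, the group $G/H\cong F^\times$ acts smoothly by
conjugation on the finite-dimensional space $\Hom_H(\pi,\pi')$. Squares come
from $Z$ and act by scalars, so the action is diagonalizable. The eigenspace
decomposition is
\begin{equation}\label{E:hom}
\Hom_H(\pi,\pi')=\bigoplus_\chi\Hom_G(\pi\otimes\chi,\pi').
\end{equation}
On the dual side, two lifts of $\varphi'$ differ by a character, so
\begin{equation}\label{E:transporter}
\std^{-1}T(\varphi,\varphi')=\bigsqcup_\chi T(\phi\otimes\chi,\phi').
\end{equation}
The pieces are closed. Only finitely many are non-empty, since this requires
$\chi^2=\simi(\phi')/\simi(\phi)$, so they are also open. The map $\std$ is
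open with connected fibers, so the left side of \eqref{E:transporter} has as
many components as $T(\varphi,\varphi')$. Finally, (Q1) says that
\[ \dim\Hom_G(\Sigma_\phi\otimes\chi,\Sigma_{\phi'})
=\#\pi_0\,T(\phi\otimes\chi,\phi'), \]
both sides being $\#L_{\phi'}$ if $\phi\otimes\chi$ is conjugate to $\phi'$,
and $0$ otherwise. Now sum over $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:packets}]
Given $\varphi$, choose a lift $\phi$ and let $\cL_\varphi$ be the set of
constituents of $\Sigma_\phi|_H$. By Lemma \ref{L:lift} and (Q1), the choice is
immaterial. These sets cover $\Pi(\Sp_4)$, and by Proposition \ref{P:key} they
are pairwise disjoint. They are therefore the fibers of a map $\cL$, which is
the only one satisfying (v).

Distinct members of $L_\phi$ are not twists of each other, as only one of them
is generic. Hence $\Sigma_\phi|_H$ is multiplicity free, by \eqref{E:hom} and
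(Q2), and
\[ \#\cL_\varphi=\dim\End_H(\Sigma_\phi)=\#\pi_0\,T(\varphi,\varphi)
=\#A_\varphi. \]
The centralizer of $Im(\varphi)$ in $\OO_5(\C)=\SO_5(\C)\times\{\pm1\}$ is a
product of general linear, symplectic and orthogonal groups, so $A_\varphi$ is
abelian.
\end{proof}

\vskip 10pt
\section{\bf Properties of the Map $\cL$}\label{S:properties}

The deduction of (i)--(iv) follows \cite[\S3]{GT2} and uses the same results.

\begin{enumerate}
\item[(Q3)] \cite[Main Theorem (i), (vii)]{GT1} A representation $\pi$ is
essentially discrete series if and only if $L(\pi)$ factors through no proper
Levi subgroup. The packet $L_\phi$ has a generic member if and only if
$L(s,Ad\circ\phi)$, for $Ad$ acting on $\mathfrak{sp}_4$, has no pole at $s=1$.
It has an essentially tempered generic member if and only if $\phi(W_F)$ is
bounded in $\PGSp_4(\C)$.

\item[(Q4)] \cite[Theorem 8.3]{GT1} For $\pi$ generic or non-supercuspidal,
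Shahidi's $\gamma$-, $L$- and $\epsilon$-factors of $\pi\times\sigma$ for
$\std\otimes\std$ are the Artin factors of
$(\std\circ L(\pi))\otimes\phi_\sigma$.

\item[(Q5)] \cite[Theorem 9.6]{GT1} If $L_\phi=\{\pi,\pi'\}$ with $\pi$
non-generic supercuspidal, and $\sigma$ is supercuspidal, then
$\mu(s,\pi\boxtimes\sigma)=\mu(s,\pi'\boxtimes\sigma)$ for induction to
$\GSp_{2r+4}(F)$.

\item[(Q6)] \cite[Theorem 3.5, Corollary 3.6]{Sh} For a generic discrete series
representation $\varpi'$ of $H$, a supercuspidal $\sigma$, and the Haar
measures attached to $\psi$, the function $\mu(s,\varpi'\boxtimes\sigma)$ is
\[ \gamma(s,\varpi'^\vee\times\sigma,\psi)\,
\gamma(-s,\varpi'\times\sigma^\vee,\overline\psi)\,
\gamma(2s,\sigma,\wedge^2,\psi)\,\gamma(-2s,\sigma^\vee,\wedge^2,\overline\psi). \]
By \cite{He3}, $\gamma(s,\sigma,\wedge^2,\psi)$ is a non-zero constant multiple
of $\gamma(s,\wedge^2\phi_\sigma,\psi)$.
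\end{enumerate}

Call $\varphi\in\Phi(\Sp_4)$ \emph{discrete} if it factors through no proper
parabolic subgroup, that is, if it preserves no non-zero isotropic subspace.
Since $\varphi$ is semisimple, one may equally say ``Levi'' for ``parabolic''.
\emph{A discrete parameter is bounded on $W_F$.} Indeed its irreducible
summands are non-degenerate, hence self-dual. An irreducible representation of
$W_F$ is an unramified twist of one with finite image, so it is bounded if it
is self-dual.

Now let $\varpi\subset\pi|_H$, and put $\phi=L(\pi)$ and
$\varphi=\std\circ\phi$.

\begin{enumerate}[(i)]
\item The representation of $\GSp_{2r+4}(F)$ induced from
$\pi\boxtimes\sigma|\det|^s$ restricts on $\Sp_{2r+4}(F)$ to the direct sum of
the corresponding induced representations for the constituents of $\pi|_H$.
Intertwining operators and Whittaker functionals are integrals over unipotent
groups, so they respect this decomposition. Hence $\pi\boxtimes\sigma$ and
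$\varpi\boxtimes\sigma$ have the same Plancherel measure and, when generic, the
same Shahidi factors. Standard modules restrict in the same way, so the
extended factors agree as well (cf. \cite[Lemma 4.2]{GT1}). Now apply (Q4).

The doubling factors agree with these whenever both are defined \cite{LR}.
There remains the case where $r=1$ and $\varpi$ is non-generic supercuspidal.
In \cite{GT2} this too is referred to \cite[Theorem 8.3]{GT1}. As we have
quoted that theorem only for Shahidi's factors, we include a proof in Appendix
\ref{S:doubling}. Nothing else in the paper depends on this case.

\item By (Q3), $\varphi$ is discrete, hence bounded, and so $L_\phi$ has a
generic member $\pi'$, which is essentially discrete series. Take
$\varpi'\subset\pi'|_H$. By (Q5) and the comparison just made,
$\mu(s,\varpi\boxtimes\sigma)=\mu(s,\varpi'\boxtimes\sigma)$. The local
functional equation $\gamma(s,X,\psi)\gamma(1-s,X^\vee,\overline\psi)=1$ turns
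(Q6) into
\[ \mu(s,\varpi'\boxtimes\sigma)=
\frac{\gamma(-s,\varpi'\times\sigma^\vee,\overline\psi)}
     {\gamma(1-s,\varpi'\times\sigma^\vee,\overline\psi)}\cdot
\frac{\gamma(-2s,\sigma^\vee,\wedge^2,\overline\psi)}
     {\gamma(1-2s,\sigma^\vee,\wedge^2,\overline\psi)}. \]
Here each factor may be replaced by its Artin counterpart: use (i) for
$\varpi'$, and note that the constant in (Q6) cancels. The same functional
equation for Artin factors gives (ii).

\item This follows from (Q3), since $\std$ matches the Levi subgroups of
$\GSp_4(\C)$ with those of $\SO_5(\C)$.

\item This also follows from (Q3), since $Ad\circ\phi=Ad\circ\varphi$ on
$\mathfrak{sp}_4\cong\mathfrak{so}_5$.
\end{enumerate}

\vskip 10pt
\section{\bf Uniqueness of the Map $\cL$}\label{S:unique}

It remains to prove (vi), which we restate.

\begin{Thm}\label{T:unique}
If $\cL':\Pi(\Sp_4)\to\Phi(\Sp_4)$ satisfies {\upshape(i)} for $r\le3$,
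{\upshape(ii)} for $r\le4$, and {\upshape(iii)}, then $\cL'=\cL$.
\end{Thm}

We need Chen's converse theorem for $\GL_n$. Through \cite{HT,He1} its
supercuspidal case takes the following form.

\begin{enumerate}
\item[(Q7)] \cite{Ch} Let $\rho,\rho'$ be irreducible representations of $W_F$
of dimension $n\ge3$ with the same determinant. If
$\gamma(s,\rho\otimes\tau,\psi)=\gamma(s,\rho'\otimes\tau,\psi)$ for all
irreducible $\tau$ of dimension at most $n-2$, then $\rho\cong\rho'$.
\end{enumerate}

\vskip 5pt
\noindent\underline{\textbf{Two lemmas on the Weil-Deligne group}}
\vskip 5pt

Representations of $WD_F$ are taken to be finite-dimensional and semisimple,
and $\tau$ always denotes an irreducible representation of $W_F$. Let
$\nu=|\cdot|$, and let $S_a$ be the irreducible $a$-dimensional representation
of $\SL_2(\C)$. The twists $\tau\nu^k$, $k\in\Z$, are pairwise distinct. For a
representation $M$ of $WD_F$, define a representation of $W_F$ by
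\[ M^\flat(w)=M\big(w,\operatorname{diag}(\nu(w)^{1/2},\nu(w)^{-1/2})\big), \]
and let $m_M(\tau)$ be the multiplicity of $\tau$ in $M^\flat$.

We use these standard properties of Artin factors (see \cite[\S\S3--4]{T} for
the definitions). They are multiplicative in direct sums, and
\[ L(s,\tau\boxtimes S_a)=L(s+\tfrac{a-1}2,\tau),\qquad
\gamma(s,M,\psi)=\gamma(s,M^\flat,\psi)
=\epsilon(s,M^\flat,\psi)\frac{L(1-s,M^{\flat\vee})}{L(s,M^\flat)}. \]
The $\epsilon$-factor has no zeros or poles. For a representation $V$ of $W_F$,
the order of the pole of $L(s,V)$ at $s=0$ is the multiplicity of the trivial
representation in $V$. Finally, put
\[ P(s,M,\tau)=\gamma(s,M^\vee\otimes\tau,\psi)\,
\gamma(-s,M\otimes\tau^\vee,\overline\psi). \]

\begin{Lem}\label{L:ss}
Fix $d$ and let $\tau$ range over the irreducible representations of dimension
$d$. The functions $\gamma(s,M\otimes\tau^\vee,\psi)$ determine the
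multiplicities $m_M(\tau)$, and so do the functions $P(s,M,\tau)$.
\end{Lem}

\begin{proof}
By the properties above,
\begin{align*}
\ord_{s=0}\gamma(s,M\otimes\tau^\vee,\psi)&=m_M(\tau)-m_M(\tau\nu),\\
\ord_{s=0}P(s,M,\tau)&=2m_M(\tau)-m_M(\tau\nu)-m_M(\tau\nu^{-1}).
\end{align*}
So if $M$ and $M'$ give the same functions, then
$k\mapsto m_M(\tau\nu^k)-m_{M'}(\tau\nu^k)$ is constant on $\Z$ in the first
case, and affine in the second. It has finite support, so it is zero.
\end{proof}

\begin{Lem}\label{L:mono}
A representation $M$ of $WD_F$ of dimension $n$ is determined by $M^\flat$ and
the functions $L(s,M\otimes V)$, where $V$ ranges over the irreducible
representations of $WD_F$ of dimension at most $n/2$.
\end{Lem}

\begin{proof}
Index the irreducible representations of $WD_F$ as
$[\tau,a]=\tau\nu^{(1-a)/2}\boxtimes S_a$, so that
$[\tau,a]^\flat=\tau\oplus\tau\nu^{-1}\oplus\dots\oplus\tau\nu^{1-a}$, and set
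$[\tau,0]=0$. For $b\ge1$, let $c(\tau,b)$ be the number of summands $[\tau,a]$
of $M$ with $a\ge b$. These numbers determine $M$, and
\begin{equation}\label{E:flat}
M^\flat=\bigoplus_{\tau,b}c(\tau,b)\cdot\tau\nu^{1-b}.
\end{equation}
The Clebsch-Gordan formula gives
\[ L(s,[\rho,a]\otimes[\tau^\vee,b])
=\prod_{0\le j<\min(a,b)}L(s-j,\rho\otimes\tau^\vee). \]
Hence $c(\tau,b)$ is the order of the pole at $s=b-1$ of
\[ L(s,M\otimes[\tau^\vee,b])\big/L(s,M\otimes[\tau^\vee,b-1]). \]
It is therefore known whenever $b\dim\tau\le n/2$.

Remove these known terms from \eqref{E:flat}, and call the remainder $R$. It
comes from the summands of $M$ of dimension greater than $n/2$, and there is at
most one such summand. If $R=0$ there is none. Otherwise there is one,
$[\tau,a]$, and
\[ R=\tau\nu^{-k}\oplus\tau\nu^{-k-1}\oplus\dots\oplus\tau\nu^{1-a},
\qquad k=\lfloor n/(2\dim\tau)\rfloor. \]
From $R$ we read off $\dim\tau$, then $k$, then $\tau$ and $a$. So the
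remaining numbers $c(\cdot,\cdot)$ are known too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Put $\varphi=\cL(\varpi)$ and $\varphi'=\cL'(\varpi)$. It is enough to show
that they are isomorphic as $5$-dimensional representations. For if
$g\varphi g^{-1}=\varphi'$, then ${}^tgg$ commutes with $\varphi$ and has a
square root $h$ which is a polynomial in ${}^tgg$. One of $\pm gh^{-1}$ then
lies in $\SO_5(\C)$ and conjugates $\varphi$ to $\varphi'$.

\vskip 5pt
\noindent\textbf{\underline{Case 1: local factors.}} Let $\varpi$ be generic or
non-supercuspidal. By (i), $\varphi$ and $\varphi'$ have the same $\gamma$- and
$L$-factors after tensoring with any representation of dimension at most $3$.
By Lemma \ref{L:ss}, $\varphi^\flat$ and $\varphi'^\flat$ have the same
constituents of dimension at most $2$, with the same multiplicities. Cancel
these. What is left on the two sides has the same dimension $n\le5$, the same
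determinant and the same twisted $\gamma$-factors. Since $3+3>5$, it is zero or
irreducible. So $\varphi^\flat\cong\varphi'^\flat$ by (Q7), and
$\varphi\cong\varphi'$ by Lemma \ref{L:mono}.

\vskip 5pt
\noindent\textbf{\underline{Case 2: Plancherel measures.}} Let $\varpi$ be
non-generic supercuspidal. By (iii), $\varphi$ and $\varphi'$ are discrete,
hence bounded on $W_F$. By (iv), $\cL_\varphi$ has a generic member besides
$\varpi$. Thus $A_\varphi\ne1$ by Theorem \ref{T:packets}, and $\varphi$ is
reducible by Schur's lemma. So all constituents of $\varphi^\flat$ have
dimension at most $4$.

By (ii), $P(s,\varphi,\tau)=P(s,\varphi',\tau)$ for $\dim\tau\le4$. Lemma
\ref{L:ss} shows that $\varphi'^\flat$ contains $\varphi^\flat$, so the two are
isomorphic. Lastly, a representation $M$ bounded on $W_F$ is determined by
$M^\flat$: for bounded $\tau$, the multiplicity of $\tau\boxtimes S_a$ in $M$
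is $m_M(\tau\nu^{(a-1)/2})-m_M(\tau\nu^{(a+1)/2})$. Hence
$\varphi\cong\varphi'$.
\end{proof}

\begin{Rmk}
Twists of dimension $3$ entered Case 1 only through (Q7). Chai \cite{Cha} and
Jacquet-Liu \cite{JL} have replaced $n-2$ there by $\lfloor n/2\rfloor$. With
their theorem, the same proof shows that $r\le2$ in (i) suffices for (vi).
\end{Rmk}

\vskip 10pt
\appendix
\section{\bf Doubling factors of non-generic supercuspidal representations}
\label{S:doubling}

We deduce the remaining case of (i) from the others, by the usual comparison of
global functional equations. Let $\varpi$ be non-generic supercuspidal and
$\chi$ a character of $F^\times$, which we may take unitary. Since $\varpi$ is
tempered and $\varphi_\varpi$ is bounded on $W_F$, the $L$- and
$\epsilon$-factors on both sides are obtained from the $\gamma$-factors by the
same rule. So it suffices to treat $\gamma$.

We use a theorem of Roberts \cite[Theorem 8.6]{R}. Let $k$ be a totally real
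field, and let $T_1\not\cong T_2$ be tempered cuspidal representations of
$\GL_2(\A_k)$ with the same central character. They determine at each place $w$
a packet for $\GSp_4(k_w)$ with a base point. For finite $w$ this is the packet
of $\phi_{T_{1,w}}\oplus\phi_{T_{2,w}}$, based at its generic member (cf.
\cite[\S11]{GT1}). The theorem says that a tensor product of members of these
packets is cuspidal automorphic if it leaves the base point at a finite, even
number of places.

Choose $\pi$ containing $\varpi$, with central character $\omega$ of finite
order. By the construction of $L$ in \cite{GT1},
$L(\pi)=\phi_{\sigma_1}\oplus\phi_{\sigma_2}$ for distinct discrete series
representations $\sigma_i$ of $\GL_2(F)$ with central character $\omega$.
Choose $k$ with finite places $v\ne u$ such that $k_v=F$. Choose a finite order
Hecke character equal to $\omega$ at $v$ and trivial at $u$ and at infinity. By
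the standard globalization of discrete series, there are cuspidal $T_1,T_2$
with this central character, such that $T_i$ is $\sigma_i$ at $v$, Steinberg at
$u$, and the discrete series of weight $2$ at each real place. They are
tempered by \cite{B}.

Let $\Pi'$ be the product of the base points. Let $\Pi$ be obtained from it by
taking the non-generic members at $v$ and $u$. Both are cuspidal, and
$\Pi_v=\pi$. By (Q3), $\Pi_u$ is not supercuspidal, since its parameter
$S_2\oplus S_2$ factors through a proper Levi subgroup.

Restricting cusp forms gives cuspidal representations $\Xi,\Xi'$ of
$\Sp_4(\A_k)$ whose local components occur in those of $\Pi,\Pi'$. Elements of
$k^\times$ realize all choices of square classes at $v$ and the real places.
So, after conjugating $\Xi$ by an element of $\GSp_4(k)$, we may assume that
$\Xi_v=\varpi$ and that $\Xi$ and $\Xi'$ agree at infinity. At each finite
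$w\ne v$, the components $\Xi_w$ and $\Xi'_w$ have the same parameter and are
generic or non-supercuspidal. By \S\ref{S:properties} they have the same local
factors.

Extend $\chi$ to a Hecke character and compare the global functional equations
\cite[Theorem 4]{LR} of $\Xi$ and $\Xi'$. All factors away from $v$ cancel,
leaving
\[ \gamma(s,\varpi\times\chi,\psi)=\gamma(s,\Xi'_v\times\chi,\psi)
=\gamma(s,\varphi_\varpi\otimes\chi,\psi). \]
The second equality holds because $\Xi'_v$ is generic with parameter
$\varphi_\varpi$. Here $\psi$ is the component at $v$ of a character of
$\A_k/k$. Doubling and Artin factors depend on $\psi$ in the same way
\cite[Theorem 4]{LR}, so the identity holds for every $\psi$. \qed

\end{document}
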